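\documentclass[onecolumn,pre,nofootinbib]{revtex4-1}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Universality and exact conditions for Turing instabilities from a limit cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diffusion can destabilise a uniformly oscillating medium. It has been proposed that this happens when the Jacobian, averaged over the limit cycle, satisfies Turing's inequalities. Here we determine all the dispersion relations that are compatible with a given cycle. For any number of species and any unequal diffusion constants, we show that an arbitrarily small change of the reaction terms, which preserves the waveform, the Floquet multipliers and the averaged Jacobian, yields any dispersion relation allowed by Liouville's formula, to any accuracy and at all wavenumbers. On any bounded domain or network, every finite set of nonuniform modes can thus be made the exact set of unstable ones. Order is restored when one activator interacts with any number of inhibitors. For the modes of Turing type we then obtain a necessary and sufficient condition, prove that the growth rate is concave in the diffusion rates, and bound it on both sides by constant matrices. The remaining modes can form arbitrarily many unstable bands. We apply the theory to the Brusselator and Schnakenberg models, and show that a Turing instability of the cycle need not produce oscillation death.
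\end{abstract}

\maketitle

\section{Introduction}

Stirred chemical reactors, populations of cells and communities of predators and prey often oscillate in time. Once such a system is spread over space, its parts may keep a common rhythm, or they may drift apart and form a pattern. One would like to predict the outcome from the local kinetics alone.

For a medium at rest, the prediction goes back to Turing \cite{turing}. A stable fixed point can lose stability when the species diffuse at different rates. For two species, a pair of inequalities on the Jacobian tells when this happens, and the unstable wavenumbers fill a single band \cite{murray}. The same analysis applies on networks \cite{othmer,nakao}.

For an oscillating medium, eigenvalues are replaced by Floquet exponents, as in the master stability formalism \cite{pecora}, and these are rarely known in closed form. Challenger, Burioni and Fanelli \cite{cbf} proposed to insert the time average of the Jacobian in Turing's inequalities, and found good numerical agreement for two models. They also identified this instability of the return map with oscillation death, the passage from synchronous oscillations to a stationary pattern \cite{koseska}.

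Rigorous results cover parts of the problem. Long waves can be unstable through a different, phase mechanism \cite{maginu,kuramoto,gallay}. Conditions are available near a Hopf bifurcation \cite{ricard,yi}, and comparison principles give sufficient conditions for two species \cite{vangorder}. The closest work is that of Liang and Zhao \cite{lz}, who treat two species of predator--prey type through a scalar Riccati equation. Above a critical wavenumber they represent the dominant multiplier exactly, prove that the growth rate is concave, and deduce that there is at most one unstable band in that range. This leaves three questions: what happens with more species, what happens below the critical wavenumber, and how much the averaged Jacobian says in general.

We address all three. Our main result, Theorem~\ref{th:univ}, characterises the dispersion relations that can accompany a given waveform, given Floquet multipliers and a given averaged Jacobian. Up to an arbitrarily small error they are all the functions that obey three elementary constraints. No criterion built on those data can therefore decide the stability of a single nonuniform mode for general kinetics. Theorem~\ref{th:ai} gives exact conditions, and valid averaged ones, for one activator and any number of inhibitors. It concerns modes whose components keep a fixed sign, and Theorem~\ref{th:shear} shows that the others can form any number of bands, already for two species. Networks with arbitrarily many regions of synchronisation were known when the dimension of the nodes and the coupling matrix are free to choose \cite{duan}. Here the cycle and the diffusion constants are given in advance.

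Sections II and III recall the classical conditions and the Floquet setting. Section IV proves the universality result, and Section V derives the exact conditions. Section VI treats three reaction schemes, and Section VII concludes. Networks are discussed in the Appendix.

\section{The Turing conditions and their averaged form}

We study $n\ge2$ species obeying
\begin{equation}\label{rd}
\partial_t x=F(x)+D\nabla^2x,\qquad D=\diag(D_1,\dots,D_n),\quad D_i>0,
\end{equation}
with $F$ smooth, on a bounded connected domain with no-flux or periodic boundary conditions. We write $\kappa=k^2$, and denote the distinct nonzero eigenvalues of $-\nabla^2$ by $\kappa_1<\kappa_2<\dots$. For two species we set $x=(u,v)$, $F=(f,g)$ and $D=\diag(D_u,D_v)$.

At a stable fixed point of two species, with Jacobian $J$, the mode $\kappa$ grows exactly when $\det(J-\kappa D)<0$, that is,
\begin{equation}\label{mode}
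(f_u-\kappa D_u)(\kappa D_v-g_v)>-f_vg_u .
\end{equation}
Some $\kappa>0$ satisfies (\ref{mode}) if and only if
\begin{equation}\label{tur}
D_vf_u+D_ug_v>0,\qquad (D_vf_u-D_ug_v)^2>-4D_uD_v\,f_vg_u .
\end{equation}
The criterion of Ref.~\cite{cbf} is (\ref{tur}) with each entry of $J$ replaced by its average over the cycle. It is obtained by cutting the period into steps $\Delta t$ and discarding the commutators between the steps. Each of these is $O(\Delta t^2)$, but there are of order $\Delta t^{-2}$ of them, so their sum need not be small.

\section{Three constraints from the Floquet analysis}

Let $\bar x(t)$ be a limit cycle of $\dot x=F(x)$ with minimal period $T$. We assume it stable: the multiplier $1$ is simple and the others lie inside the unit circle. We write $w=d\bar x/dt$ for its velocity, $J(t)=F'(\bar x(t))$ for the Jacobian and $\av{\cdot}$ for the average over one period. A perturbation in the mode $\kappa$ obeys
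\begin{equation}\label{lin}
\dot\xi=(J(t)-\kappa D)\xi .
\end{equation}
Let $M(\kappa)$ be the monodromy matrix of (\ref{lin}) and $\rho(\kappa)$ its spectral radius. The dispersion relation is $\mu=T^{-1}\ln\rho$, and the mode is unstable when $\rho>1$.

Liouville's formula and the energy estimate for (\ref{lin}) give, with $d=\min_iD_i$,
\begin{equation}\label{liou}
\det M(\kappa)=e^{T(\tr\av J-\kappa\tr D)},\qquad \|M(\kappa)\|\le e^{T(\av{\|J\|}-\kappa d)} .
\end{equation}
Stability of the cycle implies $\tr\av J<0$. The continuous function $\rho$ therefore satisfies
\begin{equation}\label{three}
\rho(0)=1,\qquad \rho(\kappa)^n\ge\det M(\kappa),\qquad \lim_{\kappa\to\infty}\rho(\kappa)=0 .
\end{equation}
If $D$ is a multiple of the identity, then $\rho=e^{-\kappa dT}$. In the next section we show that otherwise (\ref{three}) is all that can be said.

\section{Every admissible dispersion relation occurs}

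Throughout this section $D$ is not a multiple of the identity, and the cycle is not contained in a hyperplane. The second assumption is automatic for $n=2$. We shall use one consequence of these assumptions twice:
\begin{quote}
$(\ast)$ A matrix that has $w(t)$ as an eigenvector for every $t$ is a multiple of the identity.
\end{quote}
Indeed, the eigenvalue is continuous in $t$, hence constant, and the vectors $w(t)$ span $\mathbb R^n$.

We fix a real matrix $A$ with $\tr A=\tr\av J$, for instance $A=\av J$. We also fix a \emph{target}, by which we mean a continuous real matrix function $\cM$ on $[0,\infty)$ such that
\begin{equation}\label{target}
\cM(0)=M(0),\qquad \det\cM(\kappa)=\det M(\kappa),\qquad \lim_{\kappa\to\infty}\cM(\kappa)=0 .
\end{equation}
We look for kinetics $\tilde F$ close to $F$, with the same cycle, with averaged Jacobian $A$, and with monodromy matrices close to $\cM$. Tildes denote quantities that belong to $\tilde F$.

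Two ideas are borrowed. Changing the derivative of a vector field along an orbit, without moving the orbit, is in the spirit of Franks' lemma \cite{franks}. Composing pulses to generate powers of a parameter, and then approximating by polynomials, is the method of ensemble control \cite{khaneja,lizhang}. In our problem the pulses must leave the cycle in place, which in the plane allows only one sense of rotation at each time. Moreover $\kappa$ is unbounded and the average of the Jacobian is prescribed.

\subsection{Changing the kinetics along the cycle}

Let $X(t)$ solve $\dot X=JX$ with $X(0)=I$, and put $e=w(0)$, so that $X(t)e=w(t)$. Block matrices will refer to a basis whose first vector is $e$. The group
\[
H=\{G:\ Ge=e,\ \det G>0\}
\]
is connected. A \emph{frame} is a path $Y(t)=X(t)G(t)$, where $G:[0,T]\to H$ is piecewise smooth, may have finitely many jumps, and equals $I$ near both ends. To a frame we associate the matrix
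\begin{equation}\label{eta}
M_Y(\kappa)=M(0)\,\eta(T),\qquad \dot\eta=-\kappa\,Y^{-1}DY\,\eta,\quad \eta(0)=I .
\end{equation}

\begin{lemma}\label{lem:frame}
For every frame $Y$ and every $\varepsilon>0$ there is a smooth $\tilde F$ such that
\begin{enumerate}
\item[(a)] $\tilde F=F$ on the cycle and at distance at least $\varepsilon$ from it, and $|\tilde F-F|<\varepsilon$ everywhere;
\item[(b)] $\tilde M(0)=M(0)$ and $\av{\tilde J}=A$;
\end{enumerate}
and $\|\tilde M(\kappa)-M_Y(\kappa)\|<\varepsilon$ for all $\kappa\ge0$.
\end{lemma}

\begin{proof}
Suppose first that $G$ is smooth, and disregard the average. We have $\dot YY^{-1}=J+K$, where $K=X\dot GG^{-1}X^{-1}$ is smooth and periodic and $Kw=0$. For $x$ near the cycle, let $\bar x(\tau(x))$ be the nearest point of the cycle, and put $r=x-\bar x(\tau(x))$. Take a smooth cut-off $\chi$, equal to one near the origin and to zero outside the unit ball, and set
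\begin{equation}\label{Ftilde}
\tilde F(x)=F(x)+\chi(r/\delta)\,K(\tau(x))\,r .
\end{equation}
For small $\delta$ this satisfies (a). On the cycle the derivative of $r$ is $I-w\nabla\tau^{\top}$, so $\tilde J=J+K$. The substitution $\xi=Y\eta$ gives $\tilde M=M_Y$, and in particular $\tilde M(0)=M(0)$. Note also that $\int_0^T\tr K\,dt=[\ln\det G]_0^T=0$.

Now take any frame. Since $H$ is connected, we can smooth $G$ in intervals of length $h$ around its finitely many singular times, using paths that stay in a fixed compact subset of $H$ and have length bounded independently of $h$.

It remains to correct the average. The matrices $w(t)b^{\top}$ with $b\perp w(t)$ span the traceless matrices. To see this, let $Z$ satisfy $\tr(Zw(t)b^{\top})=0$ for all of them. Then every $w(t)$ is an eigenvector of $Z$, and $Z$ is a multiple of the identity by $(\ast)$. Finitely many times $\tau_j$ suffice for spanning, and we may take them in $(0,T)$ and away from the singular times. Fix smooth functions $\beta$ and $\lambda>0$, with $\beta$ and $\lambda-1$ supported in $[0,1]$ and $\int\beta'/\lambda=1$. On $[\tau_j,\tau_j+h]$ replace $Y$ by $YG_j$, where
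\[
G_j=\begin{pmatrix}1&\beta(s)b_j^{\top}\\0&\lambda(s)I\end{pmatrix},\qquad
\dot G_jG_j^{-1}=\frac1{h\lambda}\begin{pmatrix}0&\beta'b_j^{\top}\\0&\lambda'I\end{pmatrix},\qquad s=\frac{t-\tau_j}{h},
\]
and $b_j\in\mathbb R^{n-1}$ is free. This adds $\int Y\dot G_jG_j^{-1}Y^{-1}dt$ to $T\av{\tilde J}$. The added term is affine in $b_j$, and as $h\to0$ it tends to
\[
Y(\tau_j)\begin{pmatrix}0&b_j^{\top}\\0&0\end{pmatrix}Y(\tau_j)^{-1}.
\]
These limits are exactly the matrices $w(\tau_j)b^{\top}$ with $b\perp w(\tau_j)$. Thus $\av{\tilde J}=A$ is a linear system for the $b_j$, posed in the traceless matrices. Its right-hand side is bounded, and its coefficients converge to those of a surjective map. For small $h$ it therefore has solutions that stay bounded as $h\to0$.

The smooth frames so obtained are bounded together with their inverses, and they differ from $Y$ on a set of measure $O(h)$. Hence $\tilde M\to M_Y$ locally uniformly in $\kappa$. Since $\av{\|\tilde J\|}$ is bounded, the second relation in (\ref{liou}) makes the convergence uniform on $[0,\infty)$.
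\end{proof}

\subsection{The effect of short pulses}

Call a time $t_*\in(0,T)$ \emph{regular} if $w(t_*)$ is not an eigenvector of $D$, and if each component of $w$ is either nonzero at $t_*$ or identically zero near $t_*$. By $(\ast)$, the times at which $w$ is not an eigenvector form a nonempty open set. Any of them that maximises the number of nonzero components of $w$ is regular.

Near a regular time we can write $w(t)=\Lambda(t)w(t_*)$, with $\Lambda$ smooth, diagonal and positive. For each $G\in H$ the path $Y=\Lambda(t)X(t_*)G$ can then serve as a piece of a frame. Since $\Lambda$ commutes with $D$, using this piece for a time $\delta$ multiplies $\eta$ by the \emph{pulse}
\begin{equation}\label{pulse}
\Pi(\kappa)=\exp(-\kappa\delta\,G^{-1}D_*G),\qquad D_*=X(t_*)^{-1}DX(t_*) .
\end{equation}
We write $l$ for the lower left block of $D_*$. It is nonzero, because $e$ is not an eigenvector of $D_*$.

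We work with continuous matrix functions of $\kappa\ge0$ for which all the norms
\[
\|g\|_c=\sup_{\kappa\ge0}e^{-c\kappa}\|g(\kappa)\|,\qquad c>0,
\]
are finite, and we take limits in all these norms. Multiplication is continuous. Locally uniform convergence with a common polynomial bound implies convergence. Let $\cS_\ell$ be the closure of the set of finite products of pulses of total duration less than $\ell$, and let $\cS=\bigcap_{\ell>0}\cS_\ell$. Since $\cS_\ell\cS_{\ell'}\subset\cS_{\ell+\ell'}$, the set $\cS$ is closed under products as well as limits.

A scalar function is called \emph{admissible} if it is bounded and continuous on $[0,\infty)$ and vanishes at $0$. For each $c>0$, polynomials multiplied by $e^{-c\kappa}$ are uniformly dense among the continuous functions on $[0,\infty)$ that vanish at infinity \cite{stone}. Every admissible function is therefore a limit of polynomials that vanish at $0$. We denote the matrix units by $E_{ij}$, and for $n=2$ we put $U(p)=I+pE_{12}$ and $L(p)=I+pE_{21}$. The rotation by an angle $\theta$ is $R(\theta)$.

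\begin{lemma}\label{lem:pulse}
Let $g(\kappa)$ be continuous and constant for large $\kappa$, with $\det g=1$ and $g(0)=I$. If $n\ge3$, then $g\in\cS$. If $n=2$, then $g\in\cS$ whenever $g$ is upper triangular, and $R(\theta)\in\cS$ for every admissible $\theta$ with $l\theta\le0$.
\end{lemma}

\begin{proof}
Let $P_a$ be the spectral projectors of $D_*$ and $d_a>0$ the corresponding eigenvalues. Then
\[
\Pi=I+\sum_a(e^{-\kappa\delta d_a}-1)\,G^{-1}P_aG .
\]
Suppose that $G$ depends on $\delta$ in such a way that every $\delta G^{-1}P_aG$ converges as $\delta\to0$. Then $\|\Pi\|\le1+C\kappa$, and we obtain
\begin{equation}\label{nil}
I-\kappa N\in\cS,\qquad N=\lim_{\delta\to0}\delta\,G^{-1}D_*G .
\end{equation}
This applies whenever $G$ is $\diag(1,\delta^{\pm1}I)$ multiplied on either side by fixed elements of $H$.

\emph{Step 1: shears for $n\ge3$.} Take $G=\diag(1,\delta Z)G_1$ with $\det Z>0$ and $G_1\in H$. Then $N=mb^{\top}$, where $b^{\top}$ is the first row of $G_1$ and $m=G_1^{-1}(0,Z^{-1}l)$. The row $b^{\top}$ is arbitrary with first entry $1$. Since $n\ge3$, the vector $Z^{-1}l$ is an arbitrary nonzero vector, so $m$ is an arbitrary nonzero vector with $b^{\top}m=0$. Such $N$ are dense among the nilpotent matrices of rank one. Hence $I+t\kappa E_{ij}\in\cS$ for all real $t$ and $i\ne j$. For distinct $i,j,k$,
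\[
(I+pE_{ij})(I+qE_{jk})(I-pE_{ij})(I-qE_{jk})=I+pqE_{ik} .
\]
By induction we obtain all positive powers of $\kappa$. By density, $I+pE_{ij}\in\cS$ for every admissible $p$.

\emph{Step 2: shears for $n=2$.} Reversing the second basis vector if necessary, assume $l<0$. Write
\[
D_*=\begin{pmatrix}\alpha&r\\l&\gamma\end{pmatrix},\quad
G=\begin{pmatrix}1&\beta\lambda\\0&\lambda\end{pmatrix},\quad
G^{-1}D_*G=\begin{pmatrix}\alpha-\beta l&\lambda\,r(\beta)\\ l/\lambda&\gamma+\beta l\end{pmatrix},
\]
where $r(\beta)=r+(\alpha-\gamma)\beta-l\beta^2$. This quadratic has discriminant $(D_1-D_2)^2>0$, so it takes both signs. In (\ref{nil}), the choice $\lambda\propto\delta$ gives $L(t\kappa)\in\cS$ for all $t>0$. The choice $\lambda\propto1/\delta$ gives $U(t\kappa)\in\cS$ for all real $t$.

Next let $\beta$ be one of the two roots of $r(\beta)$, keep $\delta$ fixed and send $\lambda\to\infty$. The pulse converges uniformly to $\diag(e^{-\kappa\delta D_1},e^{-\kappa\delta D_2})$ for one root, and to the same matrix with its entries exchanged for the other. Placing $U(p)$ between these two matrices, in the appropriate order, produces
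\[
e^{-\kappa\delta\tr D}\,U(pe^{-h\kappa}),\qquad h=\delta|D_1-D_2| .
\]
Iterate this operation and multiply the results with binomial weights. For given $m\ge0$, $t$ and $\ell$, and all small $\delta$, we find
\[
e^{-C_m\kappa\delta}\;U\!\left(t\kappa\Big[\frac{1-e^{-h\kappa}}{h}\Big]^m\right)\in\cS_\ell,
\]
with a constant $C_m\ge0$. The bracket is at most $\kappa$, so the limit $\delta\to0$ gives $U(t\kappa^{m+1})\in\cS$. Hence $U(p)\in\cS$ for every admissible $p$.

\emph{Step 3: diagonal matrices.} Let $\ln a$ be admissible and zero near $\kappa=0$. With $y=t\kappa$ and $t>0$,
\[
U\!\Big(\frac{a-1}{y}\Big)\,L(y)\,U\!\Big(\frac{a^{-1}-1}{y}\Big)=\begin{pmatrix}a&0\\y&a^{-1}\end{pmatrix}.
\]
Sending $t\to0$ gives $\diag(a,a^{-1})\in\cS$. By closure this holds whenever $\ln a$ is admissible. For $n\ge3$ the same argument works in every coordinate plane. For $n=2$, Steps 2 and 3 give all the upper triangular $g$ of the statement.

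\emph{Step 4: conclusion.} Let $n\ge3$, and let $g$ be constant for $\kappa\ge\bar\kappa$. Put $\kappa'=\min(\kappa,\bar\kappa)$, and write $g$ as the ordered product of the matrices $g(j\kappa'/m)\,g((j-1)\kappa'/m)^{-1}$, $j=1,\dots,m$. For large $m$ each factor is uniformly close to $I$, and it equals $I$ at $\kappa=0$. Gaussian elimination splits it into shears and diagonal matrices of the kinds found above.

Let $n=2$, and let $y\ge0$ be admissible and zero near $\kappa=0$. With $a^2=1+y/(t\kappa)$,
\[
\diag(a^{-1},a)\,L(t\kappa)\,\diag(a,a^{-1})=L(t\kappa+y).
\]
Sending $t\to0$ and taking the closure, we obtain $L(y)\in\cS$ for every admissible $y\ge0$. Finally,
\[
R(\phi)=U(-\tan\tfrac\phi2)\,L(\sin\phi)\,U(-\tan\tfrac\phi2)\qquad(0\le\phi\le\pi/2),
\]
and $R(\theta)=R(\theta/m)^m$ for every $m$.
\end{proof}

\subsection{Reaching the target}

We may assume that $\cM=M$ for large $\kappa$. Indeed, choose $\bar\kappa$ such that both have norm less than $\varepsilon$ for $\kappa\ge\bar\kappa$. On $[\bar\kappa,\bar\kappa+1]$, join $\cM(\bar\kappa)$ to $M(\bar\kappa+1)$ by connecting their singular vectors in $SO(n)$ and interpolating the logarithms of their singular values linearly. The norm stays below $\varepsilon$. The determinant is the required one, because $\ln\det M$ is affine in $\kappa$.

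Let $\Phi(t,t')$ be the propagator of (\ref{eta}) for the original frame $Y=X$. It satisfies $\|\Phi(t,t')\|\le Ce^{-\kappa d(t-t')}$ for $t\ge t'$. Take regular times $t_1<t_2$, and elements $g_1,g_2$ of the corresponding sets $\cS$. Starting at $t_1$ and $t_2$, insert products of pulses that converge to $g_1$ and $g_2$ while their durations tend to zero. Then
\begin{equation}\label{assemble}
M_Y\longrightarrow M(0)\,\Phi(T,t_2)\,g_2\,\Phi(t_2,t_1)\,g_1\,\Phi(t_1,0)
\end{equation}
locally uniformly. The convergence is uniform on $[0,\infty)$, since the products of pulses are bounded in $\|\cdot\|_c$ with $c=dT/4$, while the propagators together are $O(e^{-3\kappa dT/4})$.

The limit in (\ref{assemble}) equals $\cM$ if
\begin{equation}\label{solve}
g_2\Phi_1g_1=\Psi,\qquad \Phi_1=\Phi(t_2,t_1),\quad \Psi=\Phi(T,t_2)^{-1}M(0)^{-1}\cM\,\Phi(t_1,0)^{-1}.
\end{equation}
The matrices $\Phi_1$ and $\Psi$ have the same determinant, equal $I$ at $\kappa=0$, and coincide for large $\kappa$. For $n\ge3$, Lemma~\ref{lem:pulse} allows us to take $g_1=\Phi_1^{-1}\Psi$ and $g_2=I$.

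For $n=2$, the entry $l$ is a fixed nonzero multiple of $w_1w_2/\det X$, where $w_1$ and $w_2$ are the velocities of the two species. The product $w_1w_2$ takes both signs. Otherwise one of $w_1\pm w_2$ would never vanish, which is impossible for the derivative of a periodic function. We can therefore choose the two times and the orientation of the basis so that $l(t_1)<0<l(t_2)$.

For a continuous nonzero vector $z(\kappa)$ with $z(0)=e$, let $\arg z$ be its continuous polar angle, starting from $0$. The difference $\arg(\Phi_1^{-1}e)-\arg(\Psi^{-1}e)$ vanishes at $\kappa=0$ and is constant for large $\kappa$. So there is an admissible $\theta\ge0$, equal to a fixed multiple of $2\pi$ for large $\kappa$, such that
\begin{equation}\label{angle}
\theta+\arg(\Psi^{-1}e)\ge\arg(\Phi_1^{-1}e).
\end{equation}
Set $g_1=R(\theta)$ and $g_2=\Psi g_1^{-1}\Phi_1^{-1}$. Then (\ref{solve}) holds, and $g_2=I$ for large $\kappa$. The matrices $\Phi_1(\kappa)$ have positive determinant, so they act on continuous angles by increasing maps. Applying them to (\ref{angle}) gives $\vartheta:=\arg(g_2^{-1}e)\ge0$. We can then write $g_2^{-1}=R(\vartheta)B$ with $B$ upper triangular, so that $g_2=B^{-1}R(-\vartheta)$. By Lemma~\ref{lem:pulse}, $g_1$ is available at $t_1$ and $g_2$ at $t_2$.

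Combining this with Lemma~\ref{lem:frame}, we have proved the first part of our main result.

\begin{theorem}\label{th:univ}
Let $n\ge2$, let $D$ not be a multiple of the identity, and let the stable cycle not lie in a hyperplane. Let $\tr A=\tr\av J$ and $\varepsilon>0$.
\begin{enumerate}
\item[(i)] For every target $\cM$ there are smooth kinetics $\tilde F$, with properties (a) and (b) of Lemma~\ref{lem:frame}, such that $\|\tilde M(\kappa)-\cM(\kappa)\|<\varepsilon$ for all $\kappa\ge0$.
\item[(ii)] For every positive continuous function $\rho_*$ that satisfies (\ref{three}), there are such kinetics with $|\tilde\rho(\kappa)-\rho_*(\kappa)|<\varepsilon$ for all $\kappa\ge0$.
\item[(iii)] For every finite set $E\subset\{\kappa_1,\kappa_2,\dots\}$, possibly empty, there are such kinetics with $\tilde\rho(\kappa_j)>1$ for $\kappa_j\in E$ and $\tilde\rho(\kappa_j)<1$ for $\kappa_j\notin E$.
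\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (ii) and (iii)]
Put $\mathcal D(\kappa)=\diag(\rho_*,r,\dots,r)$, with $r>0$ fixed by $\det\mathcal D=\det M$. By (\ref{three}), $r\le\rho_*$. The matrix $M(0)$ is block triangular, with diagonal blocks $1$ and $Z$, where $\det Z>0$ and $Z$ has spectral radius less than one.

There is a path $P(s)$, $0\le s\le1$, from $M(0)$ to $\mathcal D(0)$ with constant determinant and spectral radius one. To build it, conjugate $Z$ continuously to real Schur form, scale all entries above the diagonal blocks to zero, and conjugate each $2\times2$ block to a multiple of a rotation. Then move the logarithms of the moduli linearly to their mean, pair the negative eigenvalues into rotations by $\pi$, and turn all angles to zero.

Define $\cM=e^{-\kappa T\tr D/n}P(\kappa/\delta)$ for $\kappa\le\delta$, and $\cM=e^{-\delta T\tr D/n}\mathcal D(\kappa-\delta)$ for $\kappa\ge\delta$. This is a target, and its spectral radius tends uniformly to $\rho_*$ as $\delta\to0$. The spectral radius is uniformly continuous on bounded sets of matrices, so (ii) follows from (i).

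For (iii), choose $\rho_*=2$ on $E$ and $\rho_*^n=\det M$ at the other $\kappa_j$. These other values of $\rho_*$ are at most $(\det M(\kappa_1))^{1/n}<1$, and it suffices to take $\varepsilon$ small.
\end{proof}

Since the conditions (\ref{three}) are also necessary, part (ii) identifies exactly the uniform closure of the set of possible functions $\rho$. Taking $A=\av J$ in part (iii), we see that two systems can share their waveform, their multipliers and their averaged Jacobian, and still have any two finite sets of unstable modes. The averaged form of (\ref{tur}) is thus neither necessary nor sufficient for instability, and the same holds for any nontrivial condition on these data.

The change $\tilde F-F$ is small, but its derivatives across the cycle are in general large. The cut-off in (\ref{Ftilde}) plays no essential role. By (\ref{liou}), the inequalities in (iii) survive changes of $\tilde F$ that are small in $C^1$ near the cycle. Polynomial kinetics therefore realise $E$ as well, with a waveform and averages as close as we wish to the prescribed ones.

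\section{Exact conditions for one activator and many inhibitors}

A valid criterion must use some structure of the kinetics. We now assume that each off-diagonal entry of $J(t)$ either vanishes identically or never vanishes, that the graph of the nonzero entries is strongly connected, and that
\begin{equation}\label{AI}
J_{1j}\le0\quad(j\ge2),\qquad J_{ij}\ge0\quad(i\ge2,\ j\ne i).
\end{equation}
In words, species $1$ activates the others, which inhibit it and may activate one another. We are free to reverse the sign of any species first, so for $n=2$ the assumption is simply $f_vg_u<0$.

We replace $\kappa D$ by an arbitrary real matrix $Q=\diag(q_1,\dots,q_n)$, and write $\mu(Q)$ for the largest real part of a Floquet exponent of $J-Q$. We say that $Q$ is of \emph{Turing type} if there is a solution $\xi=e^{\mu t}y(t)$ with $\mu$ real and $y$ periodic and positive in every component. Let $\Omega$ be the set of such $Q$.

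\subsection{The modes of Turing type}

The system is not cooperative, but it becomes so if time runs backwards for the activator. The same reversal underlies the Wiener--Hopf factorisation of Markov chains \cite{brw}. Put $\sigma_1=-1$ and $\sigma_i=1$ for $i\ge2$, and define, on periodic functions,
\begin{equation}\label{L}
(\cL y)_i=\sigma_i\big[(J-Q-\mu)y-\dot y\big]_i=-\sigma_i\dot y_i+\sigma_i(J_{ii}-q_i-\mu)y_i+\sum_{j\ne i}|J_{ij}|\,y_j .
\end{equation}
For large $\omega$, each diagonal entry of $\omega-\cL$ has a strictly positive periodic Green's function, whatever the sign of $\sigma_i$. By the Neumann series and strong connectivity, $(\omega-\cL)^{-1}$ is compact and maps nonzero nonnegative functions to strictly positive ones. The Krein--Rutman theorem \cite{kr} states that the spectral radius of such an operator is a simple eigenvalue with a positive eigenfunction. Hence $\cL$ has a real simple eigenvalue $\lambda(\mu,Q)$ with a positive eigenfunction.

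The formal adjoint has the same structure, and so has a positive eigenfunction $y^*$. Pairing the two eigenfunctions shows that their eigenvalues agree. Thus $\av{y^*\cdot\cL y}=\lambda\av{y^*\cdot y}$ for every periodic Lipschitz function $y$. If $y\ge0$ is nonzero and $\cL y$ has a fixed sign, then $\lambda$ has that sign. In particular, positive Floquet solutions correspond exactly to the zeros of $\lambda$. Writing $y_i=e^{\theta_i}$, we also obtain
\begin{equation}\label{minmax}
\lambda=\min_\theta\max_{i,t}\Big[-\sigma_i\dot\theta_i+\sigma_i(J_{ii}-q_i-\mu)+\sum_{j\ne i}|J_{ij}|\,e^{\theta_j-\theta_i}\Big].
\end{equation}
The bracket is jointly convex in $(\theta,\mu,Q)$. As in Kingman's argument for positive matrices \cite{kingman}, $\lambda$ is therefore convex in $(\mu,Q)$, and hence continuous. Averaging the bracket at the eigenfunction gives
\begin{equation}\label{coercive}
\lambda>\sigma_i(\av{J_{ii}}-q_i-\mu)\qquad\text{for every }i,
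\end{equation}
so $\lambda\to+\infty$ as $\mu\to\pm\infty$. Consequently $Q\in\Omega$ exactly when $\lambda(\mu,Q)\le0$ for some $\mu$. The set $\Omega$ is convex, and the largest zero $\mu_+(Q)$ of $\lambda(\cdot,Q)$ is a concave function on it.

We must check that no other solution grows faster, that is, $\mu_+(Q)=\mu(Q)$. Suppose that $\lambda(\mu,Q)<0$. If a complex Floquet solution $\xi$ had a multiplier of modulus $e^{\mu T}$, then $y_i=e^{-\mu t}|\xi_i|$ would be periodic, with
\[
\big|\dot y_i-(J_{ii}-q_i-\mu)y_i\big|\le\sum_{j\ne i}|J_{ij}|\,y_j
\]
almost everywhere. This gives $\cL y\ge0$, a contradiction. So no multiplier lies on the circle of radius $e^{\mu T}$.

The same holds when the off-diagonal entries are multiplied by a factor in $(0,1]$, since by (\ref{minmax}) this cannot increase $\lambda$. When the factor is zero, (\ref{coercive}) places the first multiplier outside the circle and all the others inside. By continuity, the original system has exactly one multiplier outside the circle. Since $e^{\mu_+T}$ lies outside, it is the dominant one.

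There remains the case $\min_\mu\lambda(\mu,Q)=0$. The zeros of $\lambda$ then form an interval of Floquet exponents, and so a single point $\mu_+$. For $Q_\varepsilon=Q-\varepsilon E_{11}$ with $\varepsilon>0$, the pairing gives $\lambda(\mu_+,Q_\varepsilon)<0$. By the previous case, $\lambda(\mu(Q_\varepsilon),Q_\varepsilon)=0$. Sending $\varepsilon\to0$ yields $\mu(Q)=\mu_+$.

We can now find the averages that are legitimate. Put $S_i(t)=\int_0^t(J_{ii}-\av{J_{ii}})\,dt'$. Let $J^\flat$ and $J^\sharp$ be the constant matrices with diagonal $\av{J_{ii}}$, with the same off-diagonal signs and zeros as $J$, and with
\begin{equation}\label{flatsharp}
|J^\flat_{ij}|=\exp\av{\ln|J_{ij}|},\qquad |J^\sharp_{ij}|=\max_t\,|J_{ij}|\,e^{S_j-S_i}.
\end{equation}
The preceding argument applies to them as well, and defines $\Omega^\flat,\mu^\flat$ and $\Omega^\sharp,\mu^\sharp$. For a constant matrix the positive eigenfunction is constant, by its uniqueness. So $Q\in\Omega^\flat$ just means that $J^\flat-Q$ has a positive eigenvector, and $\mu^\flat$ is its leading eigenvalue; likewise for $J^\sharp$.

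If $y>0$ and $\cL y\le0$, divide row $i$ by $y_i$ and average. By Jensen's inequality, the constant vector with entries $\exp\av{\ln y_i}$ satisfies the same inequality for $J^\flat$. Conversely, if a constant vector $\hat y>0$ satisfies it for $J^\sharp$, then $y_i=e^{S_i}\hat y_i$ satisfies it for $J$.

Finally, take $\hat y=(1,\varepsilon,\dots,\varepsilon)$ with $0<\varepsilon\le1$, and $\mu=\av{J_{11}}-q_1-\varepsilon\sum_{j\ge2}|J^\sharp_{1j}|$. The first row of the inequality for $J^\sharp$ holds with equality. The other rows hold once all the differences $q_i-q_1$ exceed $C/\varepsilon$, with $C$ depending only on $J^\sharp$. In the opposite direction, (\ref{coercive}) gives $\mu(Q)<\av{J_{11}}-q_1$ on $\Omega$. We collect these results.

\begin{theorem}\label{th:ai}
Assume the activator--inhibitor structure (\ref{AI}), with any $n\ge2$.
\begin{enumerate}
\item[(i)] $Q$ is of Turing type if and only if $\cL y\le0$ for some real $\mu$ and some positive periodic $y$. In that case $\mu(Q)$ is the largest such $\mu$. In particular, $Q$ is unstable and of Turing type if and only if $\mu$ can be taken positive.
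\item[(ii)] $\Omega$ is convex and $\mu(Q)$ is concave on it. For each $D$, the unstable modes of Turing type form at most one band.
\item[(iii)] $\Omega^\sharp\subset\Omega\subset\Omega^\flat$, with $\mu^\sharp\le\mu$ on $\Omega^\sharp$ and $\mu\le\mu^\flat$ on $\Omega$.
\item[(iv)] An instability of Turing type occurs for some $D$ and $\kappa>0$ if and only if $\av{J_{11}}>0$. If $D_i>D_1$ for all $i\ge2$, every sufficiently large $\kappa$ is of Turing type.
\end{enumerate}
\end{theorem}

For $n=2$, parts (i) and (ii) are essentially the results of Liang and Zhao \cite{lz}, obtained there from a scalar Riccati equation. The operator (\ref{L}) removes the restriction on the number of species.

For two species the bounds take the form of (\ref{mode}). Consider
\begin{equation}\label{closed}
\av{f_u}>\kappa D_u,\qquad(\av{f_u}-\kappa D_u)(\kappa D_v-\av{g_v})>\Gamma .
\end{equation}
These conditions are sufficient for an instability of Turing type when $\Gamma=|J^\sharp_{12}J^\sharp_{21}|$, by (iii). They are necessary when
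\begin{equation}\label{gamma}
\Gamma=\big\langle\sqrt{|f_vg_u|}\,\big\rangle^2 .
\end{equation}
To prove this, put $\alpha=\av{f_u}-\kappa D_u$ and $\beta=\kappa D_v-\av{g_v}$, so that $\beta>\alpha$. A positive Floquet solution satisfies $\alpha-\mu=\av{|f_v|y_2/y_1}$ and $\beta+\mu=\av{|g_u|y_1/y_2}$. The Cauchy--Schwarz inequality gives $(\alpha-\mu)(\beta+\mu)\ge\Gamma$, and $\mu>0$ then implies $\alpha>0$ and $\alpha\beta>\Gamma$.

The choice made in Ref.~\cite{cbf} is $\Gamma=|\av{f_v}\av{g_u}|$, which lies between our two values. When the cycle shrinks to a fixed point with bounded period, all three coincide and we recover (\ref{mode}). The averaged criterion is therefore a good approximation for modes of Turing type on small cycles.

\subsection{The remaining modes}

Outside $\Omega$ the sign structure does not limit the number of bands. To see this, let $n=2$ and $D_u\ne D_v$. Exchanging the species or reversing a sign if needed, we take $D_v>D_u$ and $f_v<0<g_u$. We multiply $F$ by a positive function equal to one on the cycle. This preserves the whole phase portrait and changes only the speed of the nearby orbits.

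As in (\ref{Ftilde}), the function can be kept as close to one as we wish, while its gradient on the cycle is $\zeta(t)(w_2,-w_1)$ for any smooth periodic $\zeta\ge0$. The Jacobian becomes
\begin{equation}\label{shear}
J+\zeta K_0,\qquad K_0=\begin{pmatrix}w_1w_2&-w_1^2\\w_2^2&-w_1w_2\end{pmatrix}.
\end{equation}
The signs of $f_v$ and $g_u$ are preserved. So is the trace, and with it the multipliers of the cycle.

Fix $\bar\kappa>0$ and a closed time interval on which $w_1w_2<0$. Choose $-\zeta w_1w_2=Rh(t)$, where $h\ge0$ is a nonzero bump in this interval and $R$ is large. On the interval write $\xi=e^{-\kappa D_ut}(w_1y_1,w_2y_2)$ and $s=\kappa(D_v-D_u)$. Since $w$ solves the equation for $\kappa=0$,
\[
\dot y_1=(\beta-Rh)(y_1-y_2),\qquad \dot y_2=(\gamma-Rh)(y_1-y_2)-sy_2,
\]
where $\beta=-f_vw_2/w_1$ and $\gamma=g_uw_1/w_2$ refer to the original kinetics. The polar angle $\phi$ of the vector $(y_2,\sqrt R\,(y_1-y_2))$ obeys
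\[
\dot\phi=\sqrt R\,(s\cos^2\phi+h\sin^2\phi)+O(1).
\]
At $\kappa=\bar\kappa$, the component $\xi_2$ of every solution therefore has arbitrarily many zeros in a period when $R$ is large. Because $f_v<0<g_u$, solutions cross the axes only anticlockwise, so the angle that they sweep in a period is arbitrarily large.

At $\kappa=0$ the solution starting from $e$ is $w$, which sweeps an angle independent of $R$. By continuity in $\kappa$, for any $N$ and sufficiently large $R$, the function $m(\kappa)=\det(e,M(\kappa)e)$ takes nonzero values of alternating sign at $N$ points of $(0,\bar\kappa)$. Here $M$ refers to (\ref{shear}).

Now add to $\zeta$ a narrow bump of integral $R'$ just before $t=T$. As its width tends to zero, the monodromy matrix tends, locally uniformly, to $(I+R'K_0(0))M(\kappa)$. The trace of this matrix is $\tr M(\kappa)-R'm(\kappa)$. For large $R'$ and small width, the trace thus exceeds $2$ in modulus at our $N$ points, with alternating signs, and these points are unstable. Between two consecutive ones the trace vanishes somewhere, and there $\rho=\sqrt{\det M}<1$. We have proved the following.

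\begin{theorem}\label{th:shear}
Let $n=2$, $D_u\ne D_v$, and $f_vg_u<0$ on the cycle. For every $N$ and every $\bar\kappa>0$, one can multiply $F$ by a smooth positive function, equal to one on the cycle and arbitrarily close to one everywhere, so that $f_vg_u<0$ still holds on the cycle and $(0,\bar\kappa)$ contains at least $N$ unstable bands separated by stable wavenumbers.
\end{theorem}

The restriction to modes of Turing type in Theorem~\ref{th:ai}(ii), and to large wavenumbers in Ref.~\cite{lz}, therefore cannot be removed.

\section{Application to specific reaction schemes}

We first return to the two models of Ref.~\cite{cbf}. The results hold on any stable cycle with positive concentrations, whatever its amplitude. We put $p=\kappa D_u$, $q=\kappa D_v$ and $s=q-p$, and let $\nu=-\tr\av J>0$ be the rate at which the cycle attracts nearby orbits.

\subsection{The Brusselator model}

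Here $f=1-(b+1)u+cu^2v$ and $g=bu-cu^2v$. The entry $g_u$ need not keep its sign, but there is another positive structure. In the variables $\xi_1$ and $z=\xi_1+\xi_2$, Eq.~(\ref{lin}) becomes
\begin{equation}\label{coop}
\dot\xi_1=(\tr J-p)\,\xi_1+f_vz,\qquad \dot z=(s-1)\,\xi_1-qz .
\end{equation}
For $s>1$ this system is cooperative, and by the Perron--Frobenius theorem its dominant Floquet solution is positive. Averaging the logarithmic derivatives gives $\mu+p+\nu=\av{f_vz/\xi_1}$ and $\mu+q=(s-1)\av{\xi_1/z}$. Hence
\[
(\mu+p+\nu)(\mu+q)\ge(s-1)\Theta,\qquad\Theta=\av{\sqrt{f_v}}^2,
\]
and both factors on the left are positive. The mode is thus unstable whenever $(s-1)\Theta>q(p+\nu)$. Some $\kappa>0$ meets this condition exactly when
\begin{equation}\label{suff}
\Theta(D_v-D_u)-\nu D_v>2\sqrt{\Theta D_uD_v}.
\end{equation}
Averaging $\dot u+\dot v=1-u$ gives $\av u=1$, so $\Theta=c$. The sufficient condition (\ref{suff}) therefore involves the cycle only through $\nu$. On the Hopf line, where $\nu=0$, it coincides with (\ref{tur}).

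The averaged criterion is (\ref{suff}) with the larger number $\av{f_v}$ in place of $\Theta$, and it is not exact even for this model. The ratio $r=\xi_2/\xi_1$ obeys
\[
\dot r=g_u-(s+f_u-g_v)\,r-f_vr^2 .
\]
For a suitable $C$ and large $s$, the strip $|r-g_u/s|\le C/s^2$ is forward invariant, and so contains a periodic solution. Its exponent $\av{f_u+f_vr}-p$ is the dominant one, since the two exponents add up to $-\nu-2p-s$. Thus
\begin{equation}\label{large}
\mu=\av{f_u}-p+\frac{\av{f_vg_u}}{s}+O(s^{-2}).
\end{equation}
The leading eigenvalue $\mu_{\rm av}$ of $\av J-\kappa D$ has the same expansion, with $\av{f_v}\av{g_u}$ in the numerator. The identities $\av{u\dot u}=0$ and $\av{\dot u/u}=0$ give
\[
\av{f_u}=b+1-2\av{1/u},\qquad \av{f_vg_u}-\av{f_v}\av{g_u}=-2c\,\big(\av{u^2}\av{1/u}-1\big).
\]
The last expression is negative, by Jensen's inequality. Both $\mu+p$ and $\mu_{\rm av}+p$ depend on $s$ alone. On every cycle with $\av{f_u}>0$ we can therefore choose $s$ large and then $p>0$ so that $\mu<0<\mu_{\rm av}$. The averaged Jacobian then predicts growth for a mode that decays.

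\subsection{The Schnakenberg model}

Here $f=a-u+u^2v$ and $g=b-u^2v$, with $a,b>0$. Equation (\ref{coop}) holds again, and $\av u=a+b$. Hence (\ref{suff}) is sufficient for instability with $\Theta=(a+b)^2$. The same two identities now give
\[
\av{f_u}=1-2a\av{1/u},\qquad \av{f_vg_u}-\av{f_v}\av{g_u}=-2a\,\big(\av{u^2}\av{1/u}-\av u\big)<0,
\]
so the averaged Jacobian again overestimates the growth rate at large $s$.

Since $f_vg_u=-2u^3v<0$, Theorem~\ref{th:ai} applies after we reverse the sign of $v$. With $u$ as the activator, an instability of Turing type occurs for some diffusion constants if and only if $2a\av{1/u}<1$. At $s=1$, Eq.~(\ref{coop}) has a solution with $z=0$, which is of Turing type. Raising $q$ preserves the inequality $\cL y\le0$, so every mode with $\kappa(D_v-D_u)\ge1$ is of Turing type, for all values of $a$ and $b$. In this explicit range Theorem~\ref{th:ai}(i) decides stability exactly, and (\ref{closed}) with $\Gamma=2\av{\sqrt{u^3v}}^2$ is necessary for instability.

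\subsection{A Turing instability without oscillation death}

Let $D_u\ne D_v$, measure $u$ and $v$ from a fixed point, and take
\[
f=hu-\omega v,\qquad g=hv+\omega u,\qquad h=\frac{1-u^2-v^2}{1+u^2+v^2},\qquad \omega>\frac{|D_v-D_u|}{2\sqrt{D_uD_v}} .
\]
The unit circle is a stable limit cycle. Since $|h|\le1$, the quantity
\begin{equation}\label{W}
W=D_v\,vf-D_u\,ug=(D_v-D_u)\,huv-\omega(D_uu^2+D_vv^2)
\end{equation}
is negative except at the origin. For small $\varepsilon$ this remains true for the modified kinetics of Theorem~\ref{th:univ}, by property (a). On the other hand, every stationary solution of (\ref{rd}) satisfies
\[
\int W=D_uD_v\int\big(u\nabla^2v-v\nabla^2u\big)=0 .
\]
The only stationary solution is therefore $u=v=0$, on every domain.

Theorem~\ref{th:univ} nevertheless lets us destabilise any prescribed modes, with real multipliers close to $2$. We can also choose $A$ to satisfy (\ref{tur}). For $D_v>D_u$, for instance, take $A_{11}$ large and the off-diagonal entries such that $\det A$ is small and positive. The return map then has a Turing instability, and the averaged criterion is met, but oscillation death is impossible because no stationary pattern exists.

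\section{Conclusion}

For a fixed point, the Jacobian determines the whole dispersion relation. We have shown that for a limit cycle the averaged Jacobian, even together with the waveform and the Floquet multipliers, imposes only the three constraints (\ref{three}). Any dispersion relation that respects them can be approached, for any number of species and any unequal diffusion constants.

A theory of Turing's kind survives for one activator coupled to any number of inhibitors, and for the modes whose components keep a fixed sign. These modes obey an exact criterion, form at most one unstable band, and have growth rates bounded by those of two constant matrices. The other modes can form arbitrarily many bands, and we give no closed criterion for them. Finally, instability of the cycle does not imply oscillation death, which depends on the kinetics away from the cycle.

\section*{Appendix}

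On a connected undirected network, $\nabla^2$ is replaced by the graph Laplacian $\Delta$, and Eq.~(\ref{rd}) becomes
\[
\dot x_i=F(x_i)+D\sum_j\Delta_{ij}x_j .
\]
The matrix $-\Delta$ is symmetric and positive semidefinite, with a simple zero eigenvalue. Expanding a perturbation on its eigenvectors gives (\ref{lin}), where $\kappa$ runs over its eigenvalues \cite{othmer,pecora}. Theorems~\ref{th:univ}--\ref{th:shear} thus apply unchanged, and in Theorem~\ref{th:univ}(iii) the set $E$ can be any subset of the nonzero spectrum. The example (\ref{W}) carries over too, because $\sum_{ij}\Delta_{ij}(u_iv_j-v_iu_j)=0$.

The converse separation also holds. Suppose that a network has a linearly stable stationary pattern whose node values lie off the cycle. For small $\varepsilon$ the modified kinetics agree with $F$ near these values, so the pattern and its stability are unchanged. Choosing $E$ empty makes the synchronous oscillation linearly stable as well. The existence of a stable stationary pattern therefore does not imply an instability of the cycle.

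\begin{thebibliography}{99}
\bibitem{turing} A. M. Turing, Phil. Trans. R. Soc. B \textbf{237}, 37 (1952).
\bibitem{murray} J. D. Murray, \emph{Mathematical Biology II} (Springer, 2003).
\bibitem{othmer} H. G. Othmer and L. E. Scriven, J. Theor. Biol. \textbf{32}, 507 (1971).
\bibitem{nakao} H. Nakao and A. S. Mikhailov, Nature Phys. \textbf{6}, 544 (2010).
\bibitem{pecora} L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. \textbf{80}, 2109 (1998).
\bibitem{cbf} J. D. Challenger, R. Burioni and D. Fanelli, \emph{Turing instabilities from a limit cycle}, arXiv:1411.7178.
\bibitem{koseska} A. Koseska, E. Volkov and J. Kurths, Phys. Rep. \textbf{531}, 173 (2013).
\bibitem{maginu} K. Maginu, J. Differential Equations \textbf{31}, 130 (1979).
\bibitem{kuramoto} Y. Kuramoto, \emph{Chemical Oscillations, Waves, and Turbulence} (Springer, 1984).
\bibitem{gallay} Th. Gallay and A. Scheel, Trans. Amer. Math. Soc. \textbf{363}, 2571 (2011).
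\bibitem{ricard} M. R. Ricard and S. Mischler, J. Nonlinear Sci. \textbf{19}, 467 (2009).
\bibitem{yi} F. Yi, J. Differential Equations \textbf{281}, 379 (2021).
\bibitem{vangorder} R. A. Van Gorder, Proc. R. Soc. A \textbf{476}, 20200003 (2020).
\bibitem{lz} Y. Liang and X.-Q. Zhao, \emph{Turing instability for periodic reaction-diffusion systems}, arXiv:2611.33442.
\bibitem{duan} Z. Duan, G. Chen and L. Huang, IEEE Trans. Automat. Control \textbf{54}, 845 (2009).
\bibitem{franks} J. Franks, Trans. Amer. Math. Soc. \textbf{158}, 301 (1971).
\bibitem{khaneja} N. Khaneja and J.-S. Li, \emph{Noncommuting vector fields, polynomial approximations and control of inhomogeneous quantum ensembles}, arXiv:quant-ph/0510012.
\bibitem{lizhang} J.-S. Li and W. Zhang, \emph{Ensemble control on Lie groups}, arXiv:2008.03243.
\bibitem{stone} M. H. Stone, Math. Mag. \textbf{21}, 167 and 237 (1948).
\bibitem{brw} M. T. Barlow, L. C. G. Rogers and D. Williams, \emph{Wiener--Hopf factorization for matrices}, in S\'eminaire de Probabilit\'es XIV (Springer, 1980).
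\bibitem{kr} M. G. Krein and M. A. Rutman, Uspekhi Mat. Nauk \textbf{3}(1), 3 (1948).
\bibitem{kingman} J. F. C. Kingman, Quart. J. Math. \textbf{12}, 283 (1961).
\end{thebibliography}

\end{document}
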